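\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{conjecture}[theorem]{\sc Conjecture}

\begin{document}

\title[Groups covered by conjugates of finitely many subgroups]
{Profinite groups covered by conjugates of finitely many subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a profinite group $G$ be the union of the conjugates of finitely many closed subgroups. We prove that if these subgroups are virtually pronilpotent, then so is $G$ (Theorem \ref{main1}), and that if they have finite rank, then so does $G$ (Theorem \ref{main2}). We deduce that if a residually finite group is the union of the conjugates of finitely many virtually polycyclic subgroups, then one of them has finite index (Theorem \ref{main3}). For residually finite groups this establishes the analogue of the Juan-Pineda--Leary conjecture in all higher ranks.
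\end{abstract}

\maketitle

\section{Introduction}

Coverings by subgroups are a classical source of information about a group. By Jordan's theorem, a finite group is never the union of the conjugates of one proper subgroup. By a lemma of B.~H.~Neumann \cite{ne}, if a group is the union of finitely many subgroups, then one of them has finite index. Much less is known when the two situations are combined. We say that finitely many subgroups $H_1,\dots,H_k$ form a \emph{normal covering} of $G$ if every element of $G$ is conjugate to an element of some $H_i$. Subgroups of profinite groups are always assumed closed.

The problem considered here is whether a group inherits the structure of the members of a normal covering. Some restriction on the group is needed, since Osin constructed infinite finitely generated groups with two conjugacy classes \cite{os}.

The problem arises in topology. Juan-Pineda and Leary \cite{jpl} conjectured that a group with a finite classifying space for the family of virtually cyclic subgroups is virtually cyclic. Such a group has a normal covering by virtually cyclic subgroups. The conjecture was confirmed for soluble groups in \cite{gw} and for finitely generated linear groups in \cite{vpw}. Barnea, Camina, Ershov and Lewis \cite{bcel} proved it for residually finite groups. On the way they showed that a profinite group with a normal covering by procyclic subgroups is virtually pronilpotent and has finite rank.

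The arguments of \cite{bcel} depend on the covering subgroups being cyclic. We have not seen the general problem stated in print, but as far as we know it was open already for residually finite groups covered by conjugates of free abelian subgroups of rank two. We solve it for three classes of subgroups.

\begin{theorem}\label{main1} A profinite group that has a normal covering by virtually pronilpotent subgroups is virtually pronilpotent.
\end{theorem}

A profinite group has \emph{finite rank} if the numbers of generators of its subgroups are bounded. Indices in profinite groups are supernatural numbers.

\begin{theorem}\label{main2} Let $H_1,\dots,H_k$ be a normal covering of a profinite group $G$ by subgroups of finite rank. Then $G$ has finite rank. Moreover, one of the indices $|G:H_i|$ is divisible by only finitely many primes.
\end{theorem}

None of the $H_i$ need be open here (see Remark \ref{division}), and both theorems fail for countable coverings, even by procyclic subgroups (see Remark \ref{countable}). For abstract groups we obtain Neumann's conclusion in full.

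\begin{theorem}\label{main3} Let $H_1,\dots,H_k$ be a normal covering of a residually finite group $\Gamma$ by virtually polycyclic subgroups. Then some $H_i$ has finite index in $\Gamma$.
\end{theorem}

Let $\mathcal F$ be a family of subgroups of $\Gamma$, that is, a collection closed under conjugation and taking subgroups. A model for the classifying space $E_{\mathcal F}\Gamma$ is a $\Gamma$-CW-complex with stabilizers in $\mathcal F$ in which every member of $\mathcal F$ has a contractible fixed point set.

\begin{corollary}\label{corr} Let $\Gamma$ be a residually finite group and $\mathcal F$ a family of virtually polycyclic subgroups that contains all cyclic subgroups. If $E_{\mathcal F}\Gamma$ has a model with finitely many orbits of vertices, then some member of $\mathcal F$ has finite index in $\Gamma$.
\end{corollary}

For instance, let $\mathcal F$ consist of the subgroups that are virtually $\mathbb Z^m$ with $m\leq n$. Then such a model exists only if $\Gamma\in\mathcal F$. The case $n=1$ is the result of \cite{bcel} mentioned above.

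Theorem \ref{main3} is false for coverings by arbitrary abelian subgroups (Remark \ref{division}). We expect, but cannot prove, that finite generation of the group is enough to restore it.

\begin{conjecture} A finitely generated residually finite group with a normal covering by abelian subgroups is virtually abelian.
\end{conjecture}

The central step in Theorems \ref{main1} and \ref{main2} is to show that the Fitting height is finite. For this we use the method by which Shumyatsky and Zalesskii \cite{sz} studied profinite groups with virtually procyclic centralizers. One considers the basis normalizers of the terms of the lower Fitting series. If one of them has nontrivial elements close to the identity, then by coprime action the centralizers of these elements approximate a Sylow subgroup. Otherwise the basis normalizers generate a dense locally finite subgroup, and one can work with elements of finite order. Our contribution is to connect this dichotomy with coverings. An orbit theorem of Moret\'o and Wolf yields open cosets consisting of elements of prime-power order, and we show that neither alternative is compatible with such cosets.

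The reduction to prosoluble groups adapts a counting argument from \cite{bcel}, and the use of Bernik's theorem in the last section also follows that paper. All three theorems rely on the classification of finite simple groups, through Lemma \ref{prosol}.

\section{Preliminaries}

Let $H_1,\dots,H_k$ be a normal covering of $G$. The images of the $H_i$ form a normal covering of any quotient of $G$. If $U$ has finite index in $G$ and $t$ runs over a left transversal of $U$, then the subgroups $U\cap H_i^t$ form a normal covering of $U$. We use these facts without further mention. The union of the conjugates of $H$ is denoted by $H^G$. In a profinite group it is a closed set.

\begin{lemma}\label{local} Let $H_1,\dots,H_k$ be a normal covering of a profinite group $G$, let $F$ be a normal subgroup and $v\in F$. Put $I(v)=\{i: v\in H_i^G\}$. There is an open normal subgroup $M\geq F$ such that each element of $M/F$ is conjugate in $G/F$ to an element of $H_iF/F$ for some $i\in I(v)$.
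\end{lemma}
\begin{proof} Choose an open normal subgroup $M_0$ such that $vM_0$ is disjoint from $H_i^G$ for all $i\notin I(v)$, and put $M=M_0F$. Every element of $M/F$ is the image of an element of $vM_0$.
\end{proof}

\begin{lemma}\label{product} Let $Q_0$ be a normal subgroup of a pronilpotent group $Q$ and let $C_1,\dots,C_k\leq Q_0$. If each element of $Q_0$ is conjugate in $Q$ to an element of some $C_i$, then $Q_0=C_1\cdots C_k$.
\end{lemma}
\begin{proof} We may assume that $Q$ is finite and $Q_0\neq1$. Then $Z=Q_0\cap Z(Q)\neq1$, and $Q_0=C_1\cdots C_kZ$ by induction on $|Q_0|$. Each element of $Z$ is central, so it lies in some $C_i$ and can be absorbed into that factor.
\end{proof}

An element is a \emph{$p$-element} if it generates a pro-$p$ group. The following fact on coprime action is the form in which we need the idea of \cite[Lemma 2.4]{sz}. It is a special case of \cite[Proposition 2.3.16]{rz}.

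\begin{lemma}\label{coprime} Let $Q$ be a pro-$q$ subgroup and $M$ an open normal subgroup of a profinite group. If $y\in M$ is a $q'$-element normalizing $Q$, then $Q=C_Q(y)(Q\cap M)$.
\end{lemma}

For a prosoluble group $G$ put $K_0(G)=G$ and $K_{j+1}(G)=\gamma_\infty(K_j(G))$, where $\gamma_\infty$ denotes the smallest normal subgroup with pronilpotent quotient. The Fitting height $h(G)$ is the least $j$ with $K_j(G)=1$, or $\infty$ if there is no such $j$. It is the supremum of the Fitting heights of the finite quotients. Every open normal subgroup contains some $K_j(G)$. By a chief factor of $G$ we mean a chief factor of a finite quotient.

A prosoluble group $L$ has a Sylow basis, that is, a family of pairwise permutable Sylow subgroups, one for each prime. The intersection $T$ of their normalizers is called a basis normalizer. It is pronilpotent and satisfies $L=T\gamma_\infty(L)$. Intersecting a Sylow basis with a normal subgroup gives a Sylow basis of that subgroup. See \cite[Proposition 2.3.9]{rz} and \cite[9.2]{rob}.

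We need two theorems on finite groups. The first is \cite[Theorem B]{dghp} and the second is \cite[Theorem E]{mw}. As usual, $F_j(K)$ is the $j$th term of the upper Fitting series of $K$.

\begin{theorem}\label{simple} For each nonabelian finite simple group $T$ there are distinct primes $a,b$ dividing $|T|$ such that any two elements of $T$ of orders $a$ and $b$ generate an insoluble subgroup.
\end{theorem}

\begin{theorem}\label{orbit} If a finite soluble group $K$ acts faithfully and irreducibly on a finite vector space $V$, then $C_K(v)\leq F_9(K)$ for some $v\in V$.
\end{theorem}

\begin{lemma}\label{chief} Let $L$ be a normal subgroup of a prosoluble group $G$ with $h(L)=\infty$. Let $p$ be a prime and $m\geq0$. There are an open normal subgroup $M$ of $G$ and a minimal normal $p'$-subgroup $V$ of $G/M$ such that $V\leq LM/M$ and $h(L/C_L(V))>m$.
\end{lemma}
\begin{proof} Passing to a quotient, we may instead assume that $G$ is finite and $h(L)>m+2$. Take a chief series of $G$ through $L$, and let $X$ be the intersection of the subgroups $C_L(V)$ over its factors $V$ that lie below $L$ and have order prime to $p$. Then $X$ is $r$-nilpotent for each prime $r\neq p$. So $X$ has a normal Sylow $p$-subgroup with nilpotent quotient, and $h(X)\leq2$. Hence $h(L/X)>m$, and one of the groups $L/C_L(V)$ has Fitting height greater than $m$.
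\end{proof}

The next lemma is a standard regular orbit argument.

\begin{lemma}\label{regular} Let a finite group $K$ act faithfully and irreducibly on a finite vector space $V$, and let $A$ be an abelian normal subgroup of $K$. Let $w\in K$ be a $q$-element and $u\in\langle w\rangle$ an element of order $q$. If $u$ does not centralize $A$, then $w$ fixes a nonzero vector.
\end{lemma}
\begin{proof} The characteristic of $V$ does not divide $|A|$. After extending scalars, which does not change the dimension of the fixed space of $w$, the space $V$ becomes a direct sum of common eigenspaces for $A$. These are permuted by $K$. As $A$ acts faithfully and is not centralized by $u$, some eigenspace $W$ is moved by $u$. Then the stabilizer of $W$ in $\langle w\rangle$ is trivial. So the sum of the $\langle w\rangle$-orbit of a nonzero vector of $W$ is a nonzero fixed vector.
\end{proof}

We collect some known facts about rank.

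\begin{lemma}\label{rank}
\begin{enumerate}
\item[(i)] A profinite group of finite rank is virtually prosoluble \cite[Theorem 8.4.1]{wi}.
\item[(ii)] A prosoluble group whose Sylow subgroups have rank at most $r$ has rank at most $r+1$ \cite{ko}.
\item[(iii)] A pro-$p$ group that is a product of finitely many subgroups of finite rank has finite rank \cite[Theorem 3.17]{ddms}.
\item[(iv)] A finite $q$-group of rank at most $r$ and exponent $e$ has order at most $e^{c(r)}$, where $c(r)$ depends only on $r$ \cite[Corollary 2.8 and Theorem 2.13]{ddms}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{malcev} Let $G$ be a prosoluble group whose chief factors have bounded rank. Suppose that $G/F$ is finitely generated for some normal pronilpotent subgroup $F$. Then $G$ has an open normal subgroup $U$ such that $U'$ is pronilpotent. In particular, this holds for every prosoluble group of finite rank.
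\end{lemma}
\begin{proof} Every chief factor $V$ is centralized by $F$. By Mal'cev's theorem on soluble linear groups \cite[15.1]{rob}, $G/C_G(V)$ has an abelian normal subgroup of index at most some $m$ independent of $V$. Let $U/F$ be the intersection of the finitely many open subgroups of index at most $m$ in $G/F$. Then $U'$ centralizes all chief factors and so is pronilpotent.
\end{proof}

\begin{lemma}\label{two} Let $H$ be a prosoluble group that is pronilpotent or has finite rank. Then either $H$ is virtually pro-$p$ for some prime $p$, or $O_r(H)\neq1$ for at least two primes $r$.
\end{lemma}
\begin{proof} This is clear if $H$ is pronilpotent. Otherwise take $U$ as in Lemma \ref{malcev} and put $C=C_U(U')$. Both $U'$ and $C$ are normal pronilpotent subgroups of $H$. If the second alternative fails, they are pro-$p$ groups for the same prime $p$. The group $U/C$ embeds in the automorphism group of the finitely generated pro-$p$ group $U'$, which is virtually pro-$p$. Hence $H$ is virtually pro-$p$.
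\end{proof}

\section{Auxiliary results}

This section contains the arguments shared by Theorems \ref{main1} and \ref{main2}.

\begin{lemma}\label{prosol} A profinite group $G$ with a normal covering by virtually prosoluble subgroups is virtually prosoluble.
\end{lemma}
\begin{proof} Passing to an open subgroup, we may assume that $G$ has a normal covering by $k$ prosoluble subgroups. Let $X$ be a finite quotient of $G$, let $R$ be its soluble radical, and write the socle of $X/R$ as a product $T_1\times\dots\times T_m$ of nonabelian simple groups. For each $T_j$ choose primes $a_j,b_j$ as in Theorem \ref{simple}, making the same choice for isomorphic factors.

For $0\leq t\leq m$ let $s_t$ be an element of the socle whose $j$th coordinate has order $a_j$ if $j\leq t$ and order $b_j$ if $j>t$. Any conjugate of $s_t$ has exactly $t$ coordinates of the first kind and $m-t$ of the second. So if $t\neq t'$, then any conjugates of $s_t$ and $s_{t'}$ are of different kinds in some coordinate, and they generate an insoluble subgroup. It follows that $m<k$.

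The group $X/R$ acts faithfully on its socle, and outer automorphism groups of simple groups are soluble. Therefore $X$ has at most $k+\log_2k!$ nonabelian composition factors. Choose an open normal subgroup $N$ for which the number of such factors in $G/N$ is maximal. Then $N$ is prosoluble.
\end{proof}

\begin{proposition}\label{height} Let $G$ be a prosoluble group with a normal covering $H_1,\dots,H_k$ in which each member is pronilpotent or has finite rank. Suppose that every quotient of $G$ of finite Fitting height has an open normal subgroup of Fitting height at most $2$. Then $h(G)$ is finite.
\end{proposition}

For the rest of the section $G$ is a counterexample. Note that the hypotheses pass to quotients.

\begin{lemma}\label{just} After replacing $G$ by a quotient of infinite Fitting height, we may assume the following.
\begin{enumerate}
\item[(i)] If $L\neq1$ is a normal subgroup, then $h(G/L)<\infty$, and hence $h(L)=\infty$.
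\item[(ii)] For each open normal subgroup $N$ there is $n\geq0$ such that every normal subgroup $S$ with $h(G/S)>n$ is contained in $N$.
\end{enumerate}
\end{lemma}
\begin{proof} Write $K_j=K_j(G)$. For each $j$ choose an open normal subgroup $U_j\geq K_{j+3}$ with $h(U_j/K_{j+3})\leq2$. For a normal subgroup $S$ we claim that
\begin{equation}\label{open}
h(G/SU_j)\leq j\quad\text{implies}\quad h(G/S)\leq j+2.
\end{equation}
Indeed, the assumption gives $h(G/SK_{j+3})\leq j+2$. So $K_{j+2}(G/S)=K_{j+3}(G/S)$, and this subgroup is trivial because $G/S$ is prosoluble.

Consider a chain of normal subgroups $S_\alpha$ with $h(G/S_\alpha)=\infty$, and let $S$ be the closure of its union. For each $j$ we have $SU_j=S_\alpha U_j$ for some $\alpha$, since $U_j$ is open. Hence $h(G/SU_j)>j$ by \eqref{open}, and so $h(G/S)=\infty$. By Zorn's lemma there is a maximal normal subgroup with quotient of infinite Fitting height. Factoring it out, we obtain (i).

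We now use \eqref{open} for the new group $G$. For $s\notin N$ let $j(s)$ be the Fitting height of the quotient of $G$ by the normal closure of $s$. It is finite by (i). If a normal subgroup $S$ meets the coset $sU_{j(s)}$, then $s\in SU_{j(s)}$, and \eqref{open} gives $h(G/S)\leq j(s)+2$. Finitely many of these cosets cover the compact set $G\setminus N$, which proves (ii).
\end{proof}

By Lemma \ref{two} we can fix an open normal subgroup $N$ such that each $H_i$ satisfies one of the following conditions:
\begin{enumerate}
\item[(A)] $H_i\cap N$ is a pro-$p$ group for some prime $p$;
\item[(B)] $O_r(H_i)\not\leq N$ for at least two primes $r$.
\end{enumerate}
Fix the corresponding number $n$ from Lemma \ref{just} (ii).

For a prime $q$, by a \emph{$q$-coset} we mean a coset $wM\neq M$ of an open normal subgroup $M$ that consists entirely of $q$-elements. A $q$-coset $wM$ has the following property.
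\begin{enumerate}
\item[$(*)$] In any quotient of $G$, the image of $w$ commutes with no nontrivial $q'$-element of the image of $M$.
\end{enumerate}
Otherwise the product of the two commuting elements would lie in the image of $wM$ without being a $q$-element.

\begin{lemma}\label{cosets} Let $L\neq1$ be a normal subgroup of $G$. There are distinct primes $q_1,q_2$ and, for $j=1,2$, a $q_j$-coset $w_jM_j$ with $w_j\in L$.
\end{lemma}
\begin{proof} It suffices to find, for a given prime $p$, a $q$-coset that meets $L$ and has $q\neq p$. By Lemma \ref{chief} there are an open normal subgroup $M$ and a minimal normal $q$-subgroup $V=A/M$ of $G/M$ such that $q\neq p$, $A\leq LM$ and $h(G/C_G(V))>n+9$. Define $S$ by $S/C_G(V)=F_9(G/C_G(V))$. Then $h(G/S)>n$, so $S\leq N$ and $S\neq G$. By Theorem \ref{orbit} there is $v\in V$ with
$$A\leq C_G(v)\leq S\leq N.$$
In particular, $v\neq1$. Write $v=wM$ with $w\in L$.

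Let $g\in wM$, and let $H$ be a conjugate of some $H_i$ that contains $g$. For a prime $r\neq q$ we have $[O_r(H),g]\leq O_r(H)\cap A$. Since $A/M$ is a $q$-group, this subgroup lies in $M$. Thus $O_r(H)\leq C_G(v)\leq N$ for all $r\neq q$, and $H$ does not satisfy (B). So $H$ satisfies (A). As $g\in H\cap N$, the element $g$ generates a pro-$\ell$ group for some prime $\ell$, and $\ell=q$ because $gM$ has order $q$. Hence $wM$ is a $q$-coset.
\end{proof}

\begin{lemma}\label{basis} A basis normalizer of a nontrivial normal subgroup of $G$ is finite. Consequently, every coset of an open normal subgroup of $G$ contains an element of finite order.
\end{lemma}
\begin{proof} Let $T$ be a basis normalizer of a normal subgroup $L\neq1$, and take $w_1M_1$ and $w_2M_2$ as in Lemma \ref{cosets}. Suppose that $T$ is infinite. Then $T\cap M_1\cap M_2$ contains a nontrivial $r$-element $y$ for some prime $r$. We may assume that $r\neq q_1$. The element $y$ normalizes a Sylow $q_1$-subgroup $Q$ of $L$. Replacing $w_1$ by a conjugate, we may assume that $w_1\in Q$. By Lemma \ref{coprime} some element of $w_1M_1$ commutes with $y$, contrary to $(*)$. So $T$ is finite.

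Now fix a Sylow basis of $G$, and let $T_j$ be the normalizer in $K_j(G)$ of the induced basis of $K_j(G)$. All the $T_j$ are finite, and $T_i$ normalizes $T_j$ for $i\leq j$. Hence $D_j=T_0T_1\cdots T_j$ is a finite subgroup, and $G=D_jK_{j+1}(G)$. An open normal subgroup $M$ contains some $K_{j+1}(G)$, and then $G=D_jM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{height}] By Lemmas \ref{cosets} and \ref{basis} there is a $q$-coset $wM$ with $w$ of finite order. Let $u\in\langle w\rangle$ have order $q$, and let $L$ be the normal closure of $u$. Take $w_1M_1$ and $w_2M_2$ for $L$ as in Lemma \ref{cosets}, and put $M_0=M\cap M_1\cap M_2$.

Since $h(M_0)=\infty$, Lemma \ref{chief} gives a finite quotient of $G$ with a minimal normal $q'$-subgroup $V$ that lies in the image of $M_0$ and is not centralized by $M_0$. Let $A$ be a minimal normal subgroup of $K=G/C_G(V)$ contained in the image of $M_0$. It is abelian of prime-power order, and we may assume that this order is prime to $q_1$. By $(*)$ the element $w_1\in L$ does not centralize $A$. As $C_G(A)$ is normal in $G$, neither does $u$. Lemma \ref{regular} now shows that $w$ centralizes a nontrivial element of $V$. This contradicts $(*)$ for the coset $wM$.
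\end{proof}

\section{Theorem \ref{main1}}

It remains to treat groups of finite Fitting height.

\begin{lemma}\label{nilp} Let $G$ be a prosoluble group of finite Fitting height with a normal covering $H_1,\dots,H_k$ by pronilpotent subgroups. Then $G$ is virtually pronilpotent.
\end{lemma}
\begin{proof} Using induction on $h(G)$ and passing to an open subgroup, we may assume that $G$ has a normal pronilpotent subgroup $F$ with $G/F$ pronilpotent. We make two further reductions.

A profinite group is virtually pronilpotent if and only if the Fitting subgroups of its finite quotients have bounded index. So a counterexample has a countably based quotient that is a counterexample, and we may assume that $G$ is countably based. Next, if $F\leq U\leq G$ and $U/F'$ is pronilpotent, then $U$ is pronilpotent by P.~Hall's criterion \cite[5.2.10]{rob}, applied in finite quotients. So we may assume that $F$ is abelian.

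Write $v_{p'}$ for the $p'$-part of $v\in F$. For an open normal subgroup $M\geq F$, let $F_M$ be the set of all $v\in F$ such that, for every prime $p$, the element $v_{p'}$ commutes with all $p$-elements of $M$. This is a closed subgroup of $F$, and $F_M\leq F_{M_1}$ whenever $M_1\leq M$.

We claim that each $v\in F$ lies in some $F_M$. Take $M$ as in Lemma \ref{local}, fix a prime $p$, and let $Q_0$ be the Sylow $p$-subgroup of $M/F$. It is normal in $G/F$. Each element of $Q_0$ is conjugate to an element $hF$, where $h$ and $v$ lie in the same conjugate of some $H_i$. Replacing $h$ by its $p$-part, we may assume that $h$ is a $p$-element. Then $h$ commutes with $v_{p'}$, because $H_i$ is pronilpotent. Thus every element of $Q_0$ is conjugate to an element of $Q_0\cap C_G(v_{p'})/F$. By Lemma \ref{product} we have $Q_0\leq C_G(v_{p'})/F$. This proves the claim.

By the Baire category theorem some $F_M$ is open in $F$. Applying the claim to a transversal of $F_M$ in $F$ and shrinking $M$, we obtain $F_M=F$. Let $P$ be a Sylow $p$-subgroup of $M$. Then $PF=P\times O_{p'}(F)$, and this subgroup is normal in $M$. So $P$ is normal in $M$, and $M$ is pronilpotent.
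\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}] Passing to an open subgroup and using Lemma \ref{prosol}, we may assume that the group $G$ is prosoluble and that the members of the covering are pronilpotent. By Lemma \ref{nilp} all quotients of $G$ of finite Fitting height are virtually pronilpotent. So $h(G)$ is finite by Proposition \ref{height}, and Lemma \ref{nilp} applies to $G$ itself.
\end{proof}

\section{Theorem \ref{main2}}

Call a subgroup of a profinite group \emph{large} if its index is divisible by only finitely many primes. A large subgroup contains a Sylow $p$-subgroup for almost all $p$. The first lemma makes no assumption on the members of the covering.

\begin{lemma}\label{large} If a profinite group $G$ has an open subgroup whose derived subgroup is pronilpotent, then every normal covering $H_1,\dots,H_k$ of $G$ has a large member.
\end{lemma}
\begin{proof} We may assume that $F=G'$ is pronilpotent. Call $H_i$ \emph{good} if $H_iF$ is open. Let $v\in F$. Since $G/F$ is abelian, Lemma \ref{local} shows that an open subgroup of $G/F$ lies in the union of the subgroups $H_iF/F$ with $i\in I(v)$. One of these has nonempty interior and so is open. Thus each element of $F$ is conjugate to an element of a good subgroup.

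Let $G_0$ be the intersection of the subgroups $H_iF$ over all good $H_i$. It is open. Adding finitely many conjugates of good subgroups to the covering, which does not change $G_0$, we may assume that each element of $F$ is conjugate under $G_0$ to an element of one of the good subgroups $H_1,\dots,H_m$.

Suppose that none of these is large. Then each of them fails to contain $O_p(F)$ for infinitely many primes $p$. Choose distinct primes $p_1,\dots,p_m$ such that $P_i=O_{p_i}(F)\not\leq H_i$. The subgroup $W_i=(H_i\cap P_i)\Phi(P_i)$ is proper in $P_i$. It is normalized by $H_i$ and by $F$, hence by $G_0$. Choose $v_i\in P_i\setminus W_i$ and put $v=v_1\cdots v_m$. We have $v^x\in H_i$ for some $x\in G_0$ and $i\leq m$. Taking $p_i$-parts gives $v_i^x\in W_i$, and so $v_i\in W_i$, a contradiction.
\end{proof}

\begin{lemma}\label{finrank} Let $G$ be a prosoluble group of finite Fitting height with a normal covering $H_1,\dots,H_k$ by subgroups of finite rank. Then $G$ has finite rank.
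\end{lemma}
\begin{proof} By induction on $h(G)$ there is a normal pronilpotent subgroup $F$ such that $G/F$ has finite rank. Let $r$ bound the ranks of $G/F$ and of all the $H_i$.

We first show that each Sylow subgroup $P=O_p(F)$ of $F$ has finite rank. The image of $H_i\cap P$ in $P/\Phi(P)$ is finite, so $G$ has finitely many orbits on $P/\Phi(P)$. The orbits are closed, and hence the trivial subgroup is open. Thus $P/\Phi(P)$ is finite, and its centralizer $U$ in $G$ is open. The group $U/C_G(P)$ is pro-$p$, so $U=QC_G(P)$ for a Sylow $p$-subgroup $Q$ of $U$. Therefore each element of $P$ is conjugate in $Q$ to an element of one of finitely many subgroups $P\cap H_i^t$. By Lemma \ref{product} and Lemma \ref{rank} (iii), $P$ has finite rank. It follows that every Sylow subgroup of $G$ has finite rank.

Next we show that the chief factors of $G$ have bounded rank. Let $J$ be the set of all $i$ such that $H_iF$ is large, and let $\pi$ be the finite set of primes dividing one of the indices $|G:H_iF|$ with $i\in J$. Given $v\in F$, take $M$ as in Lemma \ref{local}. The group $M/F$ has a normal covering by its intersections with conjugates of the subgroups $H_iF/F$, $i\in I(v)$. By Lemmas \ref{malcev} and \ref{large} this covering has a large member, so $I(v)\cap J\neq\emptyset$. Thus $F\subseteq\bigcup_{i\in J}H_i^G$.

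It suffices to consider a chief factor $V=A/B$ with $A\leq F$, of order $p^d$, where $p\notin\pi$. The group $K=G/C_G(V)\leq GL_d(p)$ is a quotient of $G/F$, so it has rank at most $r$. The space $V$ is the union of the $K$-conjugates of the subspaces $W_i=(H_i\cap A)B/B$ with $i\in J$. Each $W_i$ has order at most $p^r$ and is normalized by $H_iF$. So the number of its conjugates is a $\pi$-number dividing $|K|$. Writing $|K|_q$ for the $q$-part of $|K|$, we obtain
$$p^d\leq k\,p^r\prod_{q\in\pi}|K|_q.$$
Let $q\in\pi$, and suppose that $K$ has an element of order $q^e$. Its eigenvalues show that $q^e$ divides $p^m-1$ for some $m\leq d$. Put $b=p^{2(q-1)}$. Then $b\equiv1\pmod q$, and $b\equiv1\pmod4$ if $q=2$. Hence $b^m-1$ and $m(b-1)$ have the same $q$-part, and so $q^e\leq dp^{2q}$. By Lemma \ref{rank} (iv) we have $|K|_q\leq(dp^{2q})^{c(r)}$. Thus $p^d\leq k(dp)^C$, where $C$ depends only on $r$ and $\pi$. If $d>C$, this gives $2^{d-C}\leq kd^C$. So $d$ is bounded.

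Now Lemmas \ref{malcev} and \ref{large} apply to $G$ and show that some $H_i$ is large. Hence almost all Sylow subgroups of $G$ have rank at most $r$. The remaining ones have finite rank, and Lemma \ref{rank} (ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] By Lemma \ref{rank} (i) and Lemma \ref{prosol} we may assume that $G$ is prosoluble. By Lemmas \ref{finrank} and \ref{malcev}, every quotient of $G$ of finite Fitting height has an open normal subgroup of Fitting height at most $2$. So $h(G)$ is finite by Proposition \ref{height}, and $G$ has finite rank by Lemma \ref{finrank}. The last assertion follows from Lemmas \ref{malcev} and \ref{large}.
\end{proof}

The next two remarks show the limits of Theorems \ref{main1} and \ref{main2}.

\begin{remark}\label{division}\rm Let $D$ be a central division algebra of degree $n>1$ over $\mathbb Q_p$, and let $G=SL_1(D)$. For $n=2$ such groups appear in \cite{bcel}. Every element of $G$ lies in a maximal subfield of $D$. These subfields form finitely many conjugacy classes under $D^*$, and $\mathbb Q_p^*G$ has finite index in $D^*$. So the profinite group $G$ has a normal covering by abelian subgroups of finite rank, none of which is open. As an abstract group, $G$ is residually finite and not virtually soluble.

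Also, the finite groups $\mathbb F_q\rtimes\mathbb F_q^*$ have normal coverings by two cyclic subgroups. So neither the index in Theorem \ref{main1} nor the rank in Theorem \ref{main2} is bounded in terms of the number and the ranks of the covering subgroups.
\end{remark}

\begin{remark}\label{countable}\rm For $n=1,2,\dots$ choose inductively a prime $\ell_n$ congruent to $1$ modulo $\prod_{j<n}\ell_jm_j$ and a prime $d_n>\ell_n$, and put $m_n=(\ell_n^{d_n}-1)/(\ell_n-1)$. Then $m_n$ is prime to $\ell_n-1$, so all the numbers $\ell_j$ and $m_j$ are pairwise coprime. Let $V_n$ be the field of order $\ell_n^{d_n}$. We have $V_n^*=\mathbb F_{\ell_n}^*\times C_{m_n}$, and $C_{m_1}\times\dots\times C_{m_{n-1}}$ embeds in $\mathbb F_{\ell_n}^*$. Thus the procyclic group $A=\prod_jC_{m_j}$ acts on $V_n$ by multiplication, with kernel $\prod_{j>n}C_{m_j}$. Put $V=\prod_nV_n$ and $G=V\rtimes A$.

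Each element of $G$ is conjugate to some $va$ with $a\in A$ and $v\in C_V(a)$. If the first nontrivial coordinate of $a$ is the $n$th, then $C_V(a)=\prod_{j<n}V_j$. Moreover, $C_{m_j}$ is transitive on the lines of $V_j$ and fixes all lines of the other $V_i$. Therefore $G$ is covered by the conjugates of the procyclic subgroups
$$\prod_{j<n}\mathbb F_{\ell_j}\times\prod_{j\geq n}C_{m_j},\qquad n=1,2,\dots,\infty.$$
But $G$ has infinite rank and is not virtually pronilpotent. The classification of profinite groups with such countable coverings is asked for in \cite[Problem 1]{bcel}, and we do not settle it.
\end{remark}

\section{Theorem \ref{main3}}

We need three known results. The first is due to Bernik \cite{be}: a linear group in characteristic zero whose eigenvalues generate a finitely generated field is virtually soluble. The second is due to Jategaonkar and Roseblade: finitely generated abelian-by-polycyclic groups are residually finite. The third is due to P.~Hall: a finitely generated module $A$ over the integral group ring of a polycyclic group has a free abelian subgroup $A_0$ such that $A/A_0$ is a torsion group involving only finitely many primes. For the last two see \cite[Chapters 4 and 7]{lr}.

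\begin{lemma}\label{soluble} Let $\Gamma$ be a soluble group with a normal covering by polycyclic subgroups. Let $H$ be a polycyclic subgroup and $\pi$ a finite set of primes. Suppose that $|\Gamma:HN|$ is a $\pi$-number for every normal subgroup $N$ of finite index. Then $H$ has finite index in $\Gamma$.
\end{lemma}
\begin{proof} Let $A$ be the last nontrivial term of the derived series. By induction on the derived length, $HA$ has finite index. The hypotheses pass to $HA$, so we may assume that $\Gamma=HA$. Then $H\cap A$ is normal, and after factoring it out we have $\Gamma=A\rtimes H$. We must show that $A$ is finite.

Let $H_1,\dots,H_k$ be the normal covering of $\Gamma$. The $\mathbb ZH$-module $A$ is generated by the finitely generated groups $A\cap H_i$. So $\Gamma$ and all its quotients are residually finite. If $A\neq pA$ for a prime $p$, then $A$ has a proper submodule $B$ of finite $p$-power index. The subgroup $HB$ has the same index in $\Gamma$. Taking its core for $N$, we see that $p\in\pi$.

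Let $A_0\leq A$ be as in Hall's theorem, and choose a prime $p\notin\pi$ not involved in $A/A_0$. Then $A_0=A_0\cap pA=pA_0$, so $A_0=0$ and $A$ is a torsion group. Hence the groups $A\cap H_i$ are finite, and $A$ is a union of finitely many conjugacy classes of $\Gamma$. By residual finiteness, some normal subgroup of finite index meets $A$ trivially. So $A$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}] Regard $\Gamma$ as a subgroup of its profinite completion $G$. The closures $\overline{H_i}$ have finite rank. The union of their conjugates is closed and contains $\Gamma$, so they form a normal covering of $G$. By Theorem \ref{main2}, $G$ has finite rank and $\overline H$ is large for some $H=H_i$. By Lemma \ref{rank} (i) and Lemma \ref{malcev}, $G$ has an open normal subgroup $U$ such that $U'$ is pronilpotent.

We claim that each Sylow subgroup $P=O_p(U')$ is soluble. It is a normal $p$-adic analytic subgroup of $G$, so conjugation gives a continuous representation $\rho$ of $G$ on its Lie algebra $\mathcal L$. Each $\rho(H_i)$ has a finitely generated normal subgroup of finite index, say $m$, that is triangularizable over $\overline{\mathbb Q}_p$. The eigenvalues of this subgroup lie in a finitely generated multiplicative group $E$. So the eigenvalues of $\rho(H_i)$ lie in $\{x:x^m\in E\}$, which is also finitely generated. It follows that the eigenvalues of $\rho(\Gamma)$ generate a finitely generated field. By Bernik's theorem $\rho(\Gamma)$ is virtually soluble, and so is its closure $\rho(G)$. Hence the Lie algebra $\operatorname{ad}\mathcal L$ of $\rho(P)$ is soluble. Therefore $\mathcal L$ and $P$ are soluble, as claimed.

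Since $\overline H$ is large, it contains $O_p(U')$ for almost all $p$. The product of these subgroups is soluble, because it is pronilpotent and $\overline H$ is virtually soluble. Together with the claim this shows that $U$ is soluble.

Thus $\Gamma_0=\Gamma\cap U$ is a soluble subgroup of finite index in $\Gamma$. It has a normal covering by polycyclic subgroups, and its profinite completion is $U$. The closure of $H\cap\Gamma_0$ is open in $\overline H$, so it is large in $U$. By Lemma \ref{soluble}, $H\cap\Gamma_0$ has finite index in $\Gamma_0$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corr}] Every cyclic subgroup of $\Gamma$ fixes a point of the model, and hence a vertex. So the stabilizers of representatives of the orbits of vertices form a normal covering of $\Gamma$ by members of $\mathcal F$. One of them has finite index by Theorem \ref{main3}.
\end{proof}

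\end{document}
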